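\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\prim}{\operatorname{prim}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\sm}{\smallsetminus}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Binary quadratic forms and ternary digits]{Values of binary quadratic forms at integer points and ternary digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleinbock and Weiss showed that the indefinite binary quadratic forms whose values at nonzero integer points stay away from each element of a given countable set have full Hausdorff dimension. We give a short elementary proof of this theorem and of its dynamical version, using one Cantor set construction on the real line.
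\end{abstract}

\maketitle

\section{Introduction}

By Margulis' solution of the Oppenheim conjecture \cite{Ma}, a nondegenerate indefinite quadratic form in three or more variables is either a multiple of a rational form or takes arbitrarily small values at nonzero integer points. Binary forms behave differently: $p^2-\lambda^2q^2$ has a gap at zero whenever $\lambda$ is badly approximable. By a theorem of Jarn\'ik \cite{J} such $\lambda$ form a {\sl thick} set, meaning one which has full Hausdorff dimension inside every nonempty open set.

Kleinbock and Weiss showed that gaps can be prescribed at countably many places at once. Put $G\df\SL_2(\R)$, let $X\df G/\SL_2(\Z)$ be the space of unimodular lattices in $\R^2$, and let $Q_0(v_1,v_2)\df v_1v_2$.

\begin{thm}[{\cite[Theorem 1.3]{KW}}]\label{forms}
If $A\subset\R$ is countable, then
\begin{equation}\label{eq:formset}
\big\{x\in X:\overline{Q_0(x\sm\{0\})}\cap A=\varnothing\big\}
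\end{equation}
is thick in $X$. The forms $Q$ with $\overline{Q(\Z^2\sm\{0\})}\cap A=\varnothing$ are thick among the binary forms of any fixed positive discriminant, and also among all indefinite binary forms.
\end{thm}

They deduced this from a theorem on orbits of the group $F\df\{g_t\}$, which preserves $Q_0$. Here and below
$$
g_t\df\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad
h_s\df\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
h^-_s\df\begin{pmatrix}1&0\\s&1\end{pmatrix},
$$
and $H^+\df\{h_s\}$, $H^-\df\{h^-_s\}$. A $C^1$ submanifold $Z\subset X$, possibly with boundary, is called {\sl $(F,H^\pm)$-transversal} if at each $z\in Z$ one has
$$
T_z(Fz)\not\subset T_zZ\qquad\text{and}\qquad T_z(H^\pm z)\not\subset T_zZ\oplus T_z(Fz).
$$

\begin{thm}[{\cite[Theorem 1.4]{KW}}]\label{orbits}
Suppose that $Z\subset X$ is the union of countably many $C^1$ submanifolds, each of them $(F,H^+)$-transversal and $(F,H^-)$-transversal. Then
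\begin{equation}\label{eq:orbitset}
\big\{x\in X: Fx\text{ is bounded and }\overline{Fx}\cap Z=\varnothing\big\}
\end{equation}
is thick in $X$.
\end{thm}

For earlier results on bounded and nondense orbits see \cite{Da,KM,Do,K,KW2}. The proof in \cite{KW} sets up the hyperplane absolute game on manifolds and plays it on the three-dimensional space $X$. It uses the $C^1$ invariance of that game \cite{BFKRW}, its equivalence with the percentage game \cite{BFS}, McMullen's theorem on bounded geodesics \cite{Mc}, and uniform estimates comparing pulled back pieces of $Z$ with hyperplanes. An, Guan and Kleinbock \cite{AGK} extended this method to general homogeneous spaces, and Das and Ghosh \cite{DG} applied the extension to inhomogeneous forms.

The purpose of this note is to show that both theorems are one-dimensional, and that none of those tools is needed. A reduction to one dimension is considered in \cite[\S4]{KW} and set aside, because the condition that a forward orbit closure miss $Z$ is not invariant under $H^-F$. Our point is that the forward {\it limit set} of $x$ does not change when $x$ is moved by $H^-F$, while the orbit itself meets $Z$ only if $x\in FZ$, and $FZ$ has dimension at most $2$. Thus, up to countably many surfaces, each of the sets \eqref{eq:formset} and \eqref{eq:orbitset} contains a product $E\times E\times\R$ in suitable coordinates.

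To describe $E$, call a sequence $(P_n)_{n\ge0}$ of subsets of $\R$ {\sl sparse} if there is a constant $C$ such that, for every $n$, each closed interval of length $3^{-n}$ contains at most $C$ points of $P_n$. Say that $s\in\R$ {\sl escapes} $(P_n)$ if
$$
\liminf_{n\to\infty}3^n\dist(s,P_n)>0,
$$
with the convention $\dist(s,\varnothing)=\infty$. This is a Borel condition on $s$.

\begin{thm}\label{line}
Given countably many sparse sequences, the set $E$ of numbers escaping all of them is thick in $\R$.
\end{thm}

This statement is known: it can be derived from \cite[Theorem 1.3]{BFK} and Schmidt's theorems on winning sets \cite{S}. We prove it from scratch, by prescribing a small proportion of the ternary digits of $s$. The halving argument used there is due to Moshchevitin \cite{Mo}, and also underlies \cite{BFK,BFS,KW}. Serving countably many requirements along disjoint arithmetic progressions is Schmidt's device \cite{S}. Likewise, it is standard to construct exceptional orbits on unstable leaves \cite{Da,KM,Do}, and the accumulation points of $q(p+qs)$, which appear in \S\ref{gaps}, were studied by Lekkerkerker; see \cite{R}. Our contribution is the reduction of Theorems \ref{forms} and \ref{orbits} to Theorem \ref{line}.

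\smallskip

{\em Organization of the paper.} In \S\ref{gaps} we deduce Theorem \ref{forms} from Theorem \ref{line} by a direct computation, with no dynamics. In \S\ref{transversality} we deduce Theorem \ref{orbits}, using the inverse function theorem and Mahler's criterion. Theorem \ref{line} is proved in \S\ref{digits}. The last section is not needed for these results; it shows that the reduction also yields the winning property obtained in \cite{KW}.

\section{Product sets and gaps between values of quadratic forms}\label{gaps}

We use three textbook facts on Hausdorff dimension in Euclidean spaces; see \cite[4.2, 7.2, 7.3]{F} for the first two and \cite[Theorem 7.7]{Mat} for the third.
\begin{itemize}
\item[(D1)] If $B\subset\R$ carries a probability measure $\mu$ with $\mu(J)\le c|J|^\theta$ for all short intervals $J$, then $\dim B\ge\theta$.
\item[(D2)] Nonempty Borel sets satisfy $\dim(B\times B')\ge\dim B+\dim B'$, with equality if $B'$ is an interval.
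\item[(D3)] If $\varphi:B\to\R$ is Lipschitz and $\dim\varphi^{-1}(\lambda)\ge2$ for all $\lambda$ in an open interval, then $\dim B\ge3$.
\end{itemize}

On $\Omega\df\{(\xi,\eta,t)\in\R^3:\xi\eta\ne1\}$ define
\begin{equation}\label{eq:coordinates}
M(\xi,\eta,t)\df g_t\begin{pmatrix}1&\xi\\ \frac{\eta}{1-\xi\eta}&\frac1{1-\xi\eta}\end{pmatrix},
\qquad \pi(\xi,\eta,t)\df M(\xi,\eta,t)\Z^2.
\end{equation}
The map $M$ is a diffeomorphism onto $\{(m_{ij})\in G:m_{11}>0,\ m_{22}\ne0\}$, with inverse $\xi=m_{12}/m_{11}$, $\eta=m_{21}/m_{22}$, $t=\log m_{11}$. Any element of $G$ is moved into this set by right multiplication by a power of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. So $\pi:\Omega\to X$ is a surjective local diffeomorphism.

By a {\sl surface} we mean a two-dimensional $C^1$ submanifold, not necessarily closed. Call $S\subset X$ {\sl large} if
\begin{equation}\label{eq:large}
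S\supset\pi\big((E\times E\times\R)\sm Y\big),
\end{equation}
where $E$ is the set of numbers escaping some countable family of sparse sequences, and $Y\subset\R^3$ is a countable union of surfaces, one of which is $\{\xi\eta=1\}$. Pooling the sequences and the surfaces shows that {\it a countable intersection of large sets is large}.

\begin{lem}\label{thick}
Large sets are thick.
\end{lem}

\begin{proof}[Proof assuming Theorem \ref{line}]
By Theorem \ref{line} and (D2), $E\times E\times\R$ has dimension $3$ in every open box. Removing $Y$, which has dimension $2$, does not change this. Every nonempty open subset of $X$ contains the image of a box on which $\pi$ is bi-Lipschitz.
\end{proof}

Write $\prim(x)$ for the set of primitive vectors of a lattice $x$.

\begin{prop}\label{onevalue}
For each $a\in\R$ the set $S_a\df\big\{x\in X:a\notin\overline{Q_0(\prim(x))}\big\}$ is large.
\end{prop}

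\begin{proof}
Let
$$
P_n\df\Big\{\frac a{q^2}-\frac pq:\ (p,q)\in\prim(\Z^2),\ 3^{n-1}<q^2\le3^n\Big\}.
$$
Distinct fractions $-p/q$ occurring here are at least $3^{-n}$ apart. Each gives one point of $P_n$, at distance at most $3|a|3^{-n}$ from it. So $(P_n)$ is sparse, with $C=2+6|a|$. Let $E$ be the set of numbers escaping it. For $(p,q)$ as in the definition of $P_n$ we have $|q(p+qs)-a|\ge3^{n-1}\dist(s,P_n)$. Therefore
\begin{equation}\label{eq:escape}
\liminf_{(p,q)\in\prim(\Z^2),\ |q|\to\infty}|q(p+qs)-a|>0\qquad\text{for all }s\in E.
\end{equation}

The form $Q\df Q_0\circ M(\xi,\eta,t)$ is given by
\begin{equation}\label{eq:identity}
Q(p,q)=\frac{(p+\xi q)(\eta p+q)}{1-\xi\eta}=q(p+\xi q)+\frac{\eta\,(p+\xi q)^2}{1-\xi\eta}.
\end{equation}
For fixed $(p,q)\ne0$ the equation $Q(p,q)=a$ defines a surface in $\Omega$ (possibly empty), because the derivatives $\partial_\xi Q=\big(\frac{\eta p+q}{1-\xi\eta}\big)^2$ and $\partial_\eta Q=\big(\frac{p+\xi q}{1-\xi\eta}\big)^2$ do not vanish together. Let $Y$ be the union of $\{\xi\eta=1\}$ and these surfaces, over all $(p,q)\in\prim(\Z^2)$.

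Now take $(\xi,\eta,t)\in(E\times E\times\R)\sm Y$, and suppose that $Q(p_k,q_k)\to a$ with $(p_k,q_k)$ primitive. The value $a$ is not attained at a primitive point, so $\|(p_k,q_k)\|\to\infty$. Since $\xi\eta\ne1$, the larger of $|p_k+\xi q_k|$ and $|\eta p_k+q_k|$ tends to infinity. Their product is bounded, so the smaller one tends to zero. Passing to a subsequence, and using the symmetry $\xi\leftrightarrow\eta$, $p\leftrightarrow q$ of $Q$, we may assume that $p_k+\xi q_k\to0$. Then $|q_k|\to\infty$, and \eqref{eq:identity} gives $q_k(p_k+\xi q_k)\to a$. This contradicts \eqref{eq:escape}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forms} assuming Theorem \ref{line}]
Let $x$ lie in $S_0$ and in all the sets $S_{a/m^2}$ with $a\in A$, $m\in\N$. Suppose that $Q_0(m_k\vv_k)\to a\in A$, where $m_k\in\N$ and $\vv_k\in\prim(x)$. As $x\in S_0$, the $m_k$ are bounded. So along a subsequence $m_k=m$ and $Q_0(\vv_k)\to a/m^2$, which is impossible. Hence the set \eqref{eq:formset} is large, and therefore thick.

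It remains to pass from lattices to forms. For $\lambda>0$ the map $g\mapsto\lambda Q_0\circ g$ is a submersion of $G$ onto the surface of forms of discriminant $\lambda^2$. By the first assertion applied to $\lambda^{-1}A$, the forms in question have thick preimage in $G$. By the equality in (D2) they are thick in that surface. Now (D3), with $\varphi$ the square root of the discriminant, shows that they are thick among all indefinite forms.
\end{proof}

\section{Transversality and reduction to a single horocycle}\label{transversality}

Put $F^\pm\df\{g_t:\pm t\ge0\}$ and $\tau\df\frac12\log3$, so that
\begin{equation}\label{eq:commute}
g_{n\tau}h_s=h_{3^ns}\,g_{n\tau}.
\end{equation}
Call a surface $\Sigma\subset X$ a {\sl section} if, for some $\delta>0$, the map $(u,z)\mapsto h_uz$ is a homeomorphism of $(-\delta,\delta)\times\Sigma$ onto an open subset of $X$.

\begin{lem}\label{cover}
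If $Z$ is an $(F,H^+)$-transversal submanifold, then $FZ$ is covered by countably many sections.
\end{lem}

\begin{proof}
Transversality forces $\dim Z\le1$. There are at most countably many isolated points and boundary points of $Z$, and each lies on an open arc of its $H^-$-orbit, which is $(F,H^+)$-transversal. So we may assume that $Z=\gamma(J)$, where $J$ is an open interval and $\gamma$ is a $C^1$ embedding.

Let $\Phi(u,t,r)\df h_ug_t\gamma(r)=g_th_{e^{-2t}u}\gamma(r)$ and $z\df\gamma(r)$. The partial derivatives of $\Phi$ at $(0,t,r)$ span the images under $g_t$ of the lines $T_z(H^+z)$, $T_z(Fz)$ and $T_zZ$, so they are linearly independent. By the inverse function theorem, $(t,r)$ has an open neighborhood $W$ such that $\Phi(\{0\}\times W)$ is a section. Countably many such $W$ cover $\R\times J$.
\end{proof}

\begin{lem}\label{hitting}
For any section $\Sigma$, the sets $P_n\df\{s\in\R:g_{n\tau}h_s\Z^2\in\Sigma\}$ form a sparse sequence. If $s$ escapes it, then no subsequence of $(g_{n\tau}h_s\Z^2)_{n\ge0}$ converges to a point of $\Sigma$.
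\end{lem}

\begin{proof}
If $s\ne s'$ lie in $P_n$, then by \eqref{eq:commute} the element $h_{3^n(s'-s)}$ takes a point of $\Sigma$ to a point of $\Sigma$. Hence $3^n|s'-s|\ge\delta$, and $(P_n)$ is sparse.

Suppose that $g_{n\tau}h_s\Z^2$ tends to a point of $\Sigma$ along a subsequence. For large $n$ in the subsequence it equals $h_{u_n}z_n$, with $z_n\in\Sigma$ and $u_n\to0$. By \eqref{eq:commute} we have $s-3^{-n}u_n\in P_n$, so $3^n\dist(s,P_n)\le|u_n|\to0$.
\end{proof}

\begin{prop}\label{forward}
If $Z$ is an $(F,H^+)$-transversal submanifold, then the set $\{x\in X:\overline{F^+x}\cap Z=\varnothing\}$ is large.
\end{prop}

\begin{proof}
Cover $FZ$ by sections $\Sigma_1,\Sigma_2,\dots$, and let $E$ be the set of numbers escaping the sequences attached to them by Lemma \ref{hitting}. Let $Y$ be the union of $\{\xi\eta=1\}$ and the surfaces $\pi^{-1}(\Sigma_j)$. Take $x=\pi(\xi,\eta,t)$ with $\xi\in E$ and $(\xi,\eta,t)\notin Y$, and suppose that $z\in\overline{F^+x}\cap Z$. Since $x\notin FZ$, we must have $g_{t_k}x\to z$ for some $t_k\to+\infty$.

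By \eqref{eq:coordinates}, $x=h_u^-g_th_\xi\Z^2$ for some $u\in\R$. Write $t_k+t=n_k\tau+r_k$ with $n_k\in\Z$ and $0\le r_k<\tau$, and pass to a subsequence with $r_k\to r$. Then
$$
g_{t_k}x=h^-_{e^{-2t_k}u}\;g_{r_k}\;g_{n_k\tau}h_\xi\Z^2 .
$$
Hence $g_{n_k\tau}h_\xi\Z^2\to g_{-r}z\in FZ$, contrary to Lemma \ref{hitting}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbits} assuming Theorem \ref{line}]
The reflection $w(v_1,v_2)\df(v_2,v_1)$ acts on $X$, conjugates $g_t$ to $g_{-t}$, and interchanges $H^+$ and $H^-$. It takes large sets to large sets, because
$$
w\,\pi(\xi,\eta,t)=\pi\big(\eta,\xi,-t-\log|1-\xi\eta|\big).
$$
So Proposition \ref{forward} also holds with $F^-,H^-$ in place of $F^+,H^+$. Next, $\|g_t\vv\|^2\ge2|Q_0(\vv)|$ for all $t$ and $\vv$, so by Mahler's compactness criterion $Fx$ is bounded for every $x\in S_0$. Thus the set \eqref{eq:orbitset} contains a countable intersection of large sets, and Lemma \ref{thick} applies.
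\end{proof}

\section{Completion of the proof: reserved digits}\label{digits}

\begin{proof}[Proof of Theorem \ref{line}]
Number the given sequences by $j=1,2,\dots$. Fix integers $L\ge2$ and $n_0\ge1$, and a closed interval $I_{n_0}$ of length $3^{-n_0}$. It is enough to show that $\dim(E\cap I_{n_0})\ge1-1/L$.

We construct nested intervals $I_n$ of length $3^{-n}$, shrinking to a point $s$. {\sl Step $n$}, for $n\ge n_0$, is the choice of $I_{n+1}$ among the three closed thirds of $I_n$. It is {\sl free} if $L$ does not divide $n$, and it is {\sl reserved for the $j$th sequence} if $n$ is an odd multiple of $2^{j-1}L$. We give a rule for the reserved steps which forces $s\in E$, whatever is done at the free ones.

Let $(P_n)$ be the $j$th sequence and $C$ its constant, and put $P_n\df\varnothing$ for $n<0$. The steps reserved for it form an arithmetic progression with difference $d\df2^jL$. Choose $N\in\N$ with
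$$
3CNd<2^N,
$$
and cut the progression into consecutive groups of $N$ steps. At the first step $m$ of a group, make a list of the points of
$$
\bigcup_{m-Nd<n\le m}P_n
$$
lying within $3^{-m}$ of $I_m$. Three intervals of length $3^{-m}$ cover the list, so it has at most $3CNd<2^N$ entries.

At each step $k$ of the group, look at the midpoint of $I_k$. If at least half of the current list lies at or to the left of it, choose the right third and strike out those points. Otherwise choose the left third and strike out the points to the right of the midpoint. In both cases the list loses at least half of its entries, and these are at distance at least $3^{-k}/6$ from $I_{k+1}$. After the $N$ steps the list is empty. Therefore
$$
\dist(s,P_n)\ge\tfrac16\,3^{-m-Nd}\ge\tfrac16\,3^{-2Nd}\,3^{-n}\qquad\text{for }m-Nd<n\le m.
$$
Successive groups begin $Nd$ steps apart, so these ranges cover all large $n$, and $s$ escapes $(P_n)$. This holds for every $j$, so $s\in E$.

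Now make the free choices independently and uniformly at random, and let $\mu$ be the distribution of $s$. At least $(1-1/L)(n-n_0)-1$ of the steps before step $n$ are free, so each possible interval $I_n$ occurs with probability $O(3^{-(1-1/L)n})$. An interval $J$ with $3^{-n-1}<|J|\le3^{-n}$ meets at most three of them. Hence $\mu(J)=O(|J|^{1-1/L})$, and (D1) finishes the proof.
\end{proof}

Theorems \ref{forms} and \ref{orbits} are now proved.

\section{Schmidt games}\label{games}

The argument of \cite{KW} shows that the sets \eqref{eq:formset} and \eqref{eq:orbitset} are hyperplane absolute winning. We check that this refinement is not lost.

The game of \cite{BFKRW} on $\R^3$ has a parameter $0<\beta<1/3$. Bob starts with any closed ball $B_1$. Given his ball $B_i$ of radius $r_i$, Alice deletes a neighborhood of an affine plane, of radius at most $\beta r_i$. Bob then picks a closed ball $B_{i+1}$ of radius at least $\beta r_i$ in what remains of $B_i$. A set is {\sl hyperplane absolute winning} (HAW) if for every $\beta$ Alice can force $\bigcap_iB_i$ to meet it. Countable intersections of HAW sets are HAW \cite[Proposition 2.3]{BFKRW}. A subset of $X$ is called HAW if Alice wins in each chart of an atlas \cite[\S3]{KW}; we take the local inverses of $\pi$ as charts.

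\begin{prop}\label{haw}
Large sets are HAW. In particular so are the sets \eqref{eq:formset} and \eqref{eq:orbitset}, and the set in Proposition \ref{forward}.
\end{prop}

The proof repeats \S\ref{digits}, with halving replaced by the pigeonhole principle as in \cite[Lemma 2.1 and Theorem 4.1]{BFS}.

\begin{proof}
By \eqref{eq:large} and the intersection property, it suffices to treat two kinds of subsets of $\R^3$: the complement of a compact subset of a surface, and the set of points whose first (or second) coordinate escapes one sparse sequence $(P_n)$. Both are dense, so Alice wins if $r_i\not\to0$. Assume then that $r_i\to0$. In the first case, the part of the compact set inside $B_i$ eventually lies within $\beta r_i/2$ of a plane, and Alice deletes it.

In the second case she uses only planes on which the relevant coordinate is constant, so we may regard the $B_i$ as intervals of radius $r_i$ shrinking to a point $s$. Suppose she holds a finite list of real numbers. She strikes out those at distance at least $\beta r_i/2$ from $B_i$. The others are covered by $K\df\lceil3/\beta\rceil$ intervals of length $\beta r_i$. She picks one containing the most entries, strikes these out, and deletes the concentric interval of twice the length. This move multiplies the size of the list by at most $1-1/K$, and all the points struck out are at distance at least $\beta r_i/2$ from $B_{i+1}$.

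Choose $N\in\N$ with $4C\big(1+N\log_3(1/\beta)\big)(1-1/K)^N<1$. For every large $k$ there are at least $N$ moves with $\beta^{N(k+1)}<r_i\le\beta^{Nk}$. At the first of them Alice lists the points within $\beta^{Nk}$ of $B_i$ which belong to some $P_n$ with $\beta^{Nk}\le3^{-n}<\beta^{N(k-1)}$. There are at most $1+N\log_3(1/\beta)$ such $n$, and each contributes at most $4C$ points, so $N$ moves empty the list. For these $n$ we get
$$
\dist(s,P_n)\ge\tfrac12\beta^{N(k+1)+1}\ge\tfrac12\beta^{2N+1}3^{-n}.
$$
Every large $n$ arises from some large $k$, so $s$ escapes $(P_n)$.
\end{proof}

\begin{thebibliography}{BFKRW}

\bibitem[AGK]{AGK} J. An, L. Guan and D. Kleinbock, {\it Nondense orbits on homogeneous spaces and applications to geometry and number theory}, Ergodic Theory Dynam. Systems {\bf 42} (2022); arXiv:2001.05174.

\bibitem[BFK]{BFK} R. Broderick, L. Fishman and D. Kleinbock, {\it Schmidt's game, fractals, and orbits of toral endomorphisms}, Ergodic Theory Dynam. Systems {\bf 31} (2011), 1095--1107; arXiv:1001.0318.

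\bibitem[BFKRW]{BFKRW} R. Broderick, L. Fishman, D. Kleinbock, A. Reich and B. Weiss, {\it The set of badly approximable vectors is strongly $C^1$ incompressible}, Math. Proc. Cambridge Philos. Soc. {\bf 153} (2012), 319--339.

\bibitem[BFS]{BFS} R. Broderick, L. Fishman and D. Simmons, {\it Badly approximable systems of affine forms and incompressibility on fractals}, J. Number Theory {\bf 133} (2013), 2186--2205; arXiv:1208.2091.

\bibitem[Da]{Da} S.\,G. Dani, {\it Bounded orbits of flows on homogeneous spaces}, Comment. Math. Helv. {\bf 61} (1986), 636--660.

\bibitem[DG]{DG} S. Das and A. Ghosh, {\it A survey and a result on inhomogeneous quadratic forms}, arXiv:2510.22413.

\bibitem[Do]{Do} D. Dolgopyat, {\it Bounded orbits of Anosov flows}, Duke Math. J. {\bf 87} (1997), 87--114.

\bibitem[F]{F} K. Falconer, {\it Fractal geometry: mathematical foundations and applications}, 2nd ed., Wiley, 2003.

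\bibitem[J]{J} V. Jarn\'ik, {\it Zur metrischen Theorie der diophantischen Approximationen}, Prace Mat.-Fiz. {\bf 36} (1928--29), 91--106.

\bibitem[K]{K} D. Kleinbock, {\it Nondense orbits of flows on homogeneous spaces}, Ergodic Theory Dynam. Systems {\bf 18} (1998), 373--396.

\bibitem[KM]{KM} D. Kleinbock and G.\,A. Margulis, {\it Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser. 2 {\bf 171} (1996), 141--172.

\bibitem[KW]{KW} D. Kleinbock and B. Weiss, {\it Values of binary quadratic forms at integer points and Schmidt games}, Contemp. Math. {\bf 631} (2015), 77--92; arXiv:1311.1560.

\bibitem[KW2]{KW2} D. Kleinbock and B. Weiss, {\it Modified Schmidt games and a conjecture of Margulis}, J. Mod. Dyn. {\bf 7} (2013), 429--460.

\bibitem[Ma]{Ma} G.\,A. Margulis, {\it Formes quadratiques ind\'efinies et flots unipotents sur les espaces homog\`enes}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 304} (1987), 249--253.

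\bibitem[Mat]{Mat} P. Mattila, {\it Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem[Mc]{Mc} C. McMullen, {\it Winning sets, quasiconformal maps and Diophantine approximation}, Geom. Funct. Anal. {\bf 20} (2010), 726--740.

\bibitem[Mo]{Mo} N.\,G. Moshchevitin, {\it A note on badly approximable affine forms and winning sets}, Mosc. Math. J. {\bf 11} (2011), 129--137.

\bibitem[R]{R} M. Riederle, {\it Short proofs of theorems of Lekkerkerker and Ballieu}, Internat. J. Math. Math. Sci. {\bf 5} (1982), 609--612.

\bibitem[S]{S} W.\,M. Schmidt, {\it On badly approximable numbers and certain games}, Trans. Amer. Math. Soc. {\bf 123} (1966), 178--199.

\end{thebibliography}

\end{document}
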